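\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Jump and variational inequalities for the Chacon--Ornstein ratios and related averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove jump and variational inequalities for the ratios in the ergodic theorems of Chacon--Ornstein and of Chacon. The operator is an arbitrary contraction of $L^1$: it need not be positive, have an invariant measure, or act on any other Lebesgue space. We obtain the strong type for all $1<p<\infty$, with the optimal growth $\sqrt p$ at infinity, the weak type $(1,1)$, and sub-Gaussian tails for bounded data. For operators dominated by a positive contraction, the results extend to functions with values in a $q$-uniformly convex space, at the endpoint exponent $q$. The main ingredient is an exponential bound for the number of corners in an optimal polygonal approximation of the ergodic sums.

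\medskip\noindent\emph{Mathematics Subject Classification:} 47A35, 37A30, 42B25, 46B20.
\end{abstract}

\section{Introduction}

A martingale bounded in $L^p$, $1<p<\infty$, does more than converge. By a theorem of L\'epingle \cite{Le}, its $r$-variation belongs to $L^p$ for every $r>2$. Pisier and Xu \cite{PX} traced this to an estimate at the endpoint $r=2$, now called the jump inequality, and extended the theory to uniformly convex spaces.

\medskip

Such estimates entered ergodic theory with Bourgain \cite{Bo}. Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} proved them for Birkhoff's averages in the whole range $1<p<\infty$, together with the weak type $(1,1)$. Le Merdy and Xu \cite{LX} obtained variational inequalities for the averages of a positive contraction of $L^p$, and vector-valued averages were studied in \cite{HM,HLM}. Endpoint jump inequalities for doubly stochastic operators are due to Mirek, Stein and Zorin-Kranich \cite{MSZ}. Recently Langowski, Mirek, Wright and Wr\'obel \cite{LMWW} obtained $L^2$ bounds for monotone sequences of positive operators by a duality argument.

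\medskip

The operators in these works are given on some $L^p$ with $p>1$, and the averages are normalized by constants. The most general of the classical pointwise ergodic theorems, that of Chacon and Ornstein, has neither feature. To our knowledge it has remained open whether it has a quantitative form as strong as L\'epingle's inequality. We show here that it does.

\medskip

Let $(X,\mu)$ be a $\sigma$-finite measure space and $T$ a positive contraction of $L^1(\mu)$. Confirming a conjecture of Hopf, Chacon and Ornstein \cite{CO} proved that for $f,g\in L^1(\mu)$ with $g\ge0$ the ratios
\begin{equation}\label{CO}
\frac{f+Tf+\dots+T^{n-1}f}{g+Tg+\dots+T^{n-1}g}
\end{equation}
converge almost everywhere on $\{g>0\}$. For a Markov chain, \eqref{CO} is the density of one expected occupation measure with respect to another. Chacon \cite{Ch} removed the positivity of $T$, replacing the functions $T^kg$ by an admissible sequence. His theorem contains those of Birkhoff, Hurewicz and Dunford--Schwartz; see \cite[Chapters 3 and 4]{Kr}. The usual methods for variational inequalities do not apply to \eqref{CO}. The ratio is not a function of $T$, so the spectral theorem is not available. A dilation of $T$ turns it into a quotient of two expectations, to which estimates along individual orbits do not transfer.

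\medskip

The closest earlier result is Bishop's upcrossing inequality \cite{Bi1,Bi2}, which he revisited in a more general setting in \cite{Bi3}. For real $f$ and positive $T$, the number $U_{a,b}$ of upcrossings of $[a,b]$ by \eqref{CO} satisfies
\begin{equation}\label{Bishop}
(b-a)\int U_{a,b}\,g\,d\mu\le\int(f-ag)^+\,d\mu .
\end{equation}
Catuogno and Ferrando \cite{CF} used Bishop's inequalities to find pointwise asymptotics for the number of small jumps of \eqref{CO}. For measure preserving systems, exponential crossing estimates are known \cite{Ka,KW,Ho}. One can sum \eqref{Bishop} over a grid of levels, in the manner of \cite{Ka,NP}, and combine it with Hopf's maximal inequality. This leads to the jump inequality for real $f$ and positive $T$ when $p\le2$, and we claim no novelty for that case. But \eqref{Bishop} controls only the first moment of the number of jumps, so it does not reach $p>2$. The grid argument also depends on the order of the real line.

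\medskip

We now describe our setting. Let $B\neq\{0\}$ be a Banach space with norm $|\cdot|$, and let $2\le q<\infty$. We assume throughout that $B$ is \emph{$q$-uniformly convex}: for some $0<c\le1$,
\begin{equation}\label{uc}
\Big|\frac{a+b}2\Big|^q+c\,\Big|\frac{a-b}2\Big|^q\le\frac{|a|^q+|b|^q}2,\qquad a,b\in B .
\end{equation}
For $\mathbb R$, $\mathbb C$ and Hilbert spaces this holds with $q=2$ and $c=1$.

Let $P$ be a positive linear contraction of $L^1(\mu)$, extended to nonnegative measurable functions by monotone convergence. Let $T$ be a linear operator on $L^1(\mu;B)$ which is \emph{dominated} by $P$, that is,
\[
|Tf|\le P|f|,\qquad f\in L^1(\mu;B).
\]
If $B=\mathbb R$ or $\mathbb C$, every contraction $T$ is dominated by its linear modulus \cite{CK}, so in the scalar case this is no restriction. A sequence of measurable functions $g_k:X\to[0,\infty)$, $k\ge0$, is \emph{admissible} if $Pg_k\le g_{k+1}$ for all $k$. We put $d\nu=g_0\,d\mu$ and
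\begin{equation}\label{def}
F_n=\sum_{k<n}T^kf,\qquad u_n=\sum_{k<n}g_k,\qquad R_nf=\frac{F_n}{u_n},\qquad \cR f=\{R_nf\}_{n\ge1}.
\end{equation}
Here $F_0=0$ and $u_0=0$, and the ratios are defined $\nu$-almost everywhere. The choice $T=P$, $g_k=P^kg$ gives \eqref{CO}.

For a family $a=\{a_t\}$ in $B$ indexed by a subset of $\mathbb R$, the $r$-variation is
\[
V_r(a)=\sup_{t_0<\dots<t_N}\Big(\sum_{i=1}^N|a_{t_i}-a_{t_{i-1}}|^r\Big)^{1/r}.
\]
The jump function $N_\lambda(a)$ is the supremum of all $N$ for which there are $s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N$ with $|a_{t_i}-a_{s_i}|>\lambda$ for every $i$. Both are applied pointwise to families of functions.

\medskip

Our main theorem is the following.

\begin{theorem}\label{main}
Let $T$ be dominated by $P$ and let $\{g_k\}$ be admissible. There is a constant $C$, depending only on $q$ and $c$, such that the following hold for all $\lambda>0$ and $f\in L^1(\mu;B)$.

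{\rm(i)} If $1<p<\infty$ and $f=hg_0$ with $h\in L^p(\nu;B)$, then
\[
\big\|\lambda N_\lambda(\cR f)^{1/q}\big\|_{L^p(\nu)}\le C\,(p'+p^{1/q})\,\|h\|_{L^p(\nu;B)} .
\]

{\rm(ii)} At the endpoint $p=1$,
\[
\big\|\lambda N_\lambda(\cR f)^{1/q}\big\|_{L^{1,\infty}(\nu)}\le C\,\|f\|_{L^1(\mu;B)} .
\]

{\rm(iii)} If $f=hg_0$ with $|h|\le1$, then for all $t\ge1$,
\[
\nu\big\{\lambda N_\lambda(\cR f)^{1/q}>Ct\big\}\le 2e^{-t^q}\int|h|^q\,d\nu .
\]

For every $r>q$, the estimates {\rm(i)} and {\rm(ii)} also hold with $V_r(\cR f)$ in place of $\lambda N_\lambda(\cR f)^{1/q}$, with $C$ depending in addition on $r$.
\end{theorem}

In particular, for any contraction of real or complex $L^1(\mu)$, the ratios in Chacon's theorem have finite $r$-variation $\nu$-almost everywhere for every $r>2$. Their convergence follows without a dense class of functions and without the Hopf decomposition. If $P1\le1$ we may take $g_k=1$, and the theorem applies to Ces\`aro averages. If $T=P\otimes I_B$, domination holds for every equivalent norm, so by Pisier's renorming theorem \cite{Pi} it is enough that $B$ have martingale cotype $q$.

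The theorem also contains the corresponding martingale inequalities. It follows that in the scalar case neither the range $r>2$ nor the growth $\sqrt p$ as $p\to\infty$ can be improved; see Remark \ref{sharp}. We do not treat the uniform oscillation inequality, which is not a consequence of jump estimates.

\medskip

The same bounds hold for Abel means and in continuous time. In continuous time they cover both $t\to\infty$ and $t\to0$, so they also quantify the local ratio theorem of Akcoglu and Chacon \cite{AC}.

\begin{corollary}\label{cor}
Let $0\le g\in L^1(\mu)$ and $d\nu=g\,d\mu$. All conclusions of Theorem \ref{main}, with $g_0=g$, hold for each of the following families:

{\rm(i)} the Abel ratios $\sum_{k\ge0}s^kP^kf\big/\sum_{k\ge0}s^kP^kg$, $0<s<1$;

{\rm(ii)} the ratios $\int_0^tP_sf\,ds\big/\int_0^tP_sg\,ds$, $t>0$, where $\{P_s\}_{s\ge0}$ is a strongly continuous semigroup of positive contractions of $L^1(\mu)$ with $P_0=I$.
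\end{corollary}

Since $N_\lambda$ is not subadditive, we work with a normalized form of Chanturia's modulus of variation \cite{Cha}. For an integer $m\ge1$ put
\[
W_m(a)=m^{1/q-1}\sup_{s_1\le t_1\le\dots\le s_m\le t_m}\ \sum_{i=1}^m|a_{t_i}-a_{s_i}| .
\]
Theorem \ref{main} will be reduced to estimates for $W_m(\cR f)$ that are uniform in $m$. These rest on two auxiliary results, in which
\[
A=(2^{q+1}/c)^{1/q}.
\]

The first one is geometric. At each point of $X$ we regard $n\mapsto(u_n,F_n)$ as a curve in $\mathbb R\times B$. This curve stays within relative distance $A\lambda$ of a polygon with about $\lambda^{-q}$ corners.

\begin{theorem}\label{poly}
Let $f=hg_0\in L^1(\mu;B)$ with $|h|\le1$, let $L\ge1$ be an integer and let $0<\lambda\le1$. There is a measurable function $K:X\to\{0,\dots,L\}$ such that
\begin{equation}\label{pack}
\int\big(e^{\lambda^qK/4}-1\big)\,d\nu\le\int|h|^q\,d\nu ,
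\end{equation}
and with the following property. For $\nu$-almost every $x$ there is a continuous piecewise affine map $G:[0,\infty)\to B$ with at most $K(x)$ corners, all in $\{u_1(x),\dots,u_L(x)\}$, such that
\begin{equation}\label{approx}
|F_n(x)-G(u_n(x))|\le A\lambda\,u_n(x),\qquad 1\le n\le L .
\end{equation}
\end{theorem}

The corners are chosen by maximizing an energy minus a penalty, as in the piecewise constant segmentation model of Mumford and Shah \cite{MS}. The maximum is then compared with its image under $P$. That comparison follows the pattern of Garsia's proof of Hopf's maximal lemma \cite{Ga} and of Bishop's proof of \eqref{Bishop}. Two features are specific to our argument. A corner at time $n$ is charged in proportion to $u_n$, which makes the error in \eqref{approx} a relative one. Successive corners also carry geometrically growing weights, which yields the exponential integrability in \eqref{pack}.

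\medskip

The second auxiliary result gives the two endpoint estimates for $W_m$.

\begin{theorem}\label{end}
Let $f\in L^1(\mu;B)$, $m\ge1$ and $\alpha>0$.

{\rm(i)} If $f=hg_0$ with $|h|\le\alpha$, then for all $t\ge1$,
\begin{equation}\label{bdd}
\nu\{W_m(\cR f)>88A\alpha t\}\le2e^{-t^q}\alpha^{-q}\int|h|^q\,d\nu .
\end{equation}

{\rm(ii)} Without any further assumption on $f$,
\begin{equation}\label{weak}
\nu\{W_m(\cR f)>352A\alpha\}\le3\alpha^{-1}\|f\|_{L^1(\mu;B)} .
\end{equation}
\end{theorem}

Section 2 collects four elementary lemmas. Theorems \ref{poly} and \ref{end} are proved in Sections 3 and 4. In Section 5 we deduce Theorem \ref{main} and discuss its sharpness, and Section 6 contains the proof of Corollary \ref{cor}. We write $p'=p/(p-1)$. Inequalities between functions are meant almost everywhere.

\section{Some key lemmas}

For $y\in B$ and $w>0$ put $e(y,w)=|y|^q/w^{q-1}$. Set $e(0,0)=0$, and $e(y,0)=\infty$ for $y\ne0$. In all cases
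\begin{equation}\label{dual}
e(y,w)=\sup_{b\in\mathbb Q,\ b>0}\big(qb^{q-1}|y|-(q-1)b^qw\big).
\end{equation}

\begin{lemma}\label{convex}
Suppose that $e(y_1,w_1)$ and $e(y_2,w_2)$ are finite, and put $w=w_1+w_2$. Then
\[
\Delta:=e(y_1,w_1)+e(y_2,w_2)-e(y_1+y_2,w)\ge0 .
\]
If $w>0$, then moreover
\[
\Big|y_1-\frac{w_1}{w}(y_1+y_2)\Big|^q\le\frac{2^{q-1}}{c}\,w_1^{q-1}\Delta .
\]
\end{lemma}

\begin{proof}
If $w_i=0$ for some $i$, then $y_i=0$ and both claims are trivial. Otherwise put $a=y_1/w_1$, $b=y_2/w_2$ and $t=w_1/w$. The function
\[
D(s)=s|a|^q+(1-s)|b|^q-|sa+(1-s)b|^q
\]
is concave on $[0,1]$ and vanishes at both endpoints. By \eqref{uc}, $D(1/2)\ge c2^{-q}|a-b|^q$. Hence
\[
\Delta=wD(t)\ge2w\min(t,1-t)D(1/2)\ge c2^{1-q}\,wt(1-t)|a-b|^q .
\]
It remains to note that $y_1-t(y_1+y_2)=wt(1-t)(a-b)$ and $wt(1-t)\le w_1$.
\end{proof}

\begin{lemma}\label{dom}
Let $\varphi\in L^1(\mu;B)$, and let $w,w'$ be finite nonnegative measurable functions with $Pw\le w'$. Then $e(T\varphi,w')\le P\big(e(\varphi,w)\big)$.
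\end{lemma}

\begin{proof}
For rational $b>0$ we have $qb^{q-1}|\varphi|\le e(\varphi,w)+(q-1)b^qw$. Applying $P$ gives
\[
qb^{q-1}|T\varphi|\le P\big(e(\varphi,w)\big)+(q-1)b^qw' .
\]
Now use \eqref{dual}.
\end{proof}

Next comes Hopf's maximal inequality for admissible sequences, with Garsia's proof.

\begin{lemma}\label{hopf}
Let $0\le\varphi\in L^1(\mu)$ and $v_n=\sum_{k<n}P^k\varphi$. Then
\[
\nu\{v_n>u_n\text{ for some }n\}\le\|\varphi\|_{L^1(\mu)} .
\]
\end{lemma}

\begin{proof}
Fix $L$ and put $\Psi=\max_{0\le n\le L}(v_n-u_n)$. Then $0\le\Psi\le v_L$, so $\Psi$ is integrable. For $1\le n\le L$,
\[
v_n=\varphi+Pv_{n-1}\le\varphi+P\Psi+Pu_{n-1}\le\varphi+P\Psi+u_n-g_0 .
\]
Thus $\Psi+g_0\mathbf 1_{\{\Psi>0\}}\le\varphi+P\Psi$. Integrate, use $\int P\Psi\,d\mu\le\int\Psi\,d\mu$, and let $L\to\infty$.
\end{proof}

The functional $W_m$ is a seminorm, and it is subadditive over pointwise convergent series. Directly from the definition,
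\begin{equation}\label{triv}
W_m(a)\le2m^{1/q}\sup_t|a_t|,\qquad W_m(a)\le m^{1/q-1}V_1(a).
\end{equation}
It controls jumps and variations as follows.

\begin{lemma}\label{mod}
{\rm(i)} If $\lambda N_\lambda(a)^{1/q}>\alpha>0$, then $W_m(a)>\alpha$ for $m=\lfloor(\alpha/\lambda)^q\rfloor+1$.

{\rm(ii)} If $r>q$ and $\delta=1/q-1/r$, then $V_r(a)\le\sum_{k\ge0}2^{-k\delta}W_{2^k}(a)$.
\end{lemma}

\begin{proof}
In (i) we have $N_\lambda(a)\ge m$, so $W_m(a)>\lambda m^{1/q}>\alpha$.

For (ii), fix $t_0<\dots<t_N$ and let $d_1\ge d_2\ge\cdots$ be the numbers $|a_{t_i}-a_{t_{i-1}}|$ in decreasing order, followed by zeros. Then $md_m\le d_1+\dots+d_m\le m^{1-1/q}W_m(a)$. Therefore
\[
\Big(\sum_id_i^r\Big)^{1/r}\le\sum_{k\ge0}2^{k/r}d_{2^k}\le\sum_{k\ge0}2^{-k\delta}W_{2^k}(a).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{poly}}

Put $\theta=\lambda^q$ and $\rho=1+\theta/2$, so that $1<\rho<2$. For $0\le m\le n$ define
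\[
E(m,n)=e(F_n-F_m,\,u_n-u_m).
\]
Since $|T^kf|\le P^kg_0\le g_k$, we have
\begin{equation}\label{lip}
|F_n-F_m|\le u_n-u_m,\qquad E(m,n)\le|F_n-F_m| .
\end{equation}

A \emph{chain} of length $k\ge0$ is a sequence of integers $\mathbf n=(n_1,\dots,n_k)$ with $L\ge n_1>\dots>n_k\ge1$. We always set $n_{k+1}=0$. The value of $\mathbf n$ is the function
\[
J(\mathbf n)=\sum_{i=1}^k\rho^{\,i-1}\big(E(n_{i+1},n_i)-\theta u_{n_i}\big),
\]
and the empty chain has value $0$. There are finitely many chains. Let $\Phi=\max_{\mathbf n}J(\mathbf n)$, and let $K(x)$ be the length of the first chain, in a fixed enumeration, that attains the maximum at $x$. By \eqref{lip},
\[
0\le\Phi\le\rho^L\sum_{k<L}|T^kf|,
\]
so $\Phi\in L^1(\mu)$.

\medskip\noindent\textbf{Proof of \eqref{pack}.}
Fix a chain $\mathbf n$ of length $k\ge1$. Put $m_i=n_i-1$ for $i\le k$ and $m_{k+1}=0$, and let
\[
\mathcal E=\sum_{i=1}^k\rho^{\,i-1}E(m_{i+1},m_i),\qquad \mathcal U=\sum_{i=1}^k\rho^{\,i-1}u_{m_i}.
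\]
If $m_k\ge1$, then $\mathcal E-\theta\mathcal U$ is the value of the chain $(m_1,\dots,m_k)$. If $m_k=0$, the last terms of both sums vanish, and it is the value of $(m_1,\dots,m_{k-1})$. In either case $\mathcal E\le\Phi+\theta\mathcal U$, and so
\begin{equation}\label{s1}
P\mathcal E\le P\Phi+\theta P\mathcal U .
\end{equation}

We have $F_{n+1}-F_{m+1}=T(F_n-F_m)$ and $P(u_n-u_m)\le u_{n+1}-u_{m+1}$. Lemma \ref{dom} therefore gives $E(m+1,n+1)\le PE(m,n)$. Thus $E(n_{i+1},n_i)\le PE(m_{i+1},m_i)$ for $i<k$. For $i=k$, Lemma \ref{convex} gives
\[
E(0,n_k)\le E(0,1)+E(1,n_k)\le|h|^qg_0+PE(0,m_k).
\]
Summing, we obtain
\begin{equation}\label{s2}
\sum_{i=1}^k\rho^{\,i-1}E(n_{i+1},n_i)\le\rho^{k-1}|h|^qg_0+P\mathcal E .
\end{equation}
On the other hand, $u_{n_i}\ge g_0+Pu_{m_i}$ and $\theta=2(\rho-1)$, so
\begin{equation}\label{s3}
\theta\sum_{i=1}^k\rho^{\,i-1}u_{n_i}\ge2(\rho^k-1)g_0+\theta P\mathcal U .
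\end{equation}
In particular $P\mathcal U$ is finite. Since $|h|\le1$, we have $\rho^{k-1}|h|^q\le(\rho^k-1)+|h|^q$. Combining this with \eqref{s1}--\eqref{s3} yields
\[
J(\mathbf n)+(\rho^k-1)g_0\le P\Phi+|h|^qg_0 .
\]

The last inequality is trivially true for the empty chain. Outside a null set it holds for all chains at once, so we may evaluate it at the maximizing chain:
\[
\Phi+(\rho^K-1)g_0\le P\Phi+|h|^qg_0 .
\]
Since $\int P\Phi\,d\mu\le\int\Phi\,d\mu<\infty$, integration gives
\[
\int(\rho^K-1)\,d\nu\le\int|h|^q\,d\nu .
\]
As $\log\rho\ge\theta/4$, this proves \eqref{pack}.

\medskip\noindent\textbf{Proof of \eqref{approx}.}
Fix a point $x$ at which \eqref{lip} holds, and let $(n_1,\dots,n_K)$ be the maximizing chain at $x$. Define $G$ by $G(u_{n_j})=F_{n_j}$ for $1\le j\le K+1$, affine between these points and constant on $[u_{n_1},\infty)$. This is consistent, because $u_m=u_n$ implies $F_m=F_n$ by \eqref{lip}. The map $G$ has at most $K$ corners, and \eqref{approx} is clear when $n$ belongs to the chain.

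Let $\tau_j=J(n_j,\dots,n_K)$ for $j\le K$, and let $\tau_{K+1}=0$. For $1\le j\le K$,
\[
\Phi=\sum_{i<j}\rho^{\,i-1}\big(E(n_{i+1},n_i)-\theta u_{n_i}\big)+\rho^{\,j-1}\tau_j .
\]
Hence no change of the chain below $n_j$ can increase $\tau_j$. Deleting $n_{j+1},\dots,n_K$ shows that $\tau_j\ge E(0,n_j)-\theta u_{n_j}$. Thus
\begin{equation}\label{tail}
\tau_j\ge-\theta u_{n_j},\qquad 1\le j\le K+1 ,
\end{equation}
the case $j=K+1$ being trivial. We distinguish two cases.

\medskip\noindent\emph{Case 1: $n_{j+1}<n<n_j$ for some $1\le j\le K$.}
Inserting $n$ into the chain replaces
\[
\tau_j=E(n_{j+1},n_j)-\theta u_{n_j}+\rho\tau_{j+1}
\]
by
\[
E(n,n_j)-\theta u_{n_j}+\rho\big(E(n_{j+1},n)-\theta u_n\big)+\rho^2\tau_{j+1}.
\]
The second quantity is at most the first. Using $\rho\ge1$, \eqref{tail} and $u_{n_{j+1}}\le u_n$, we get
\[
E(n_{j+1},n)+E(n,n_j)-E(n_{j+1},n_j)\le\rho\theta u_n-\rho(\rho-1)\tau_{j+1}\le\rho^2\theta u_n\le4\theta u_n .
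\]
If $u_{n_{j+1}}=u_{n_j}$, then $F_n=G(u_n)$. Otherwise apply Lemma \ref{convex} with
\[
(y_1,w_1)=(F_n-F_{n_{j+1}},\,u_n-u_{n_{j+1}}),\qquad (y_2,w_2)=(F_{n_j}-F_n,\,u_{n_j}-u_n).
\]
It gives
\[
|F_n-G(u_n)|^q\le\frac{2^{q-1}}c\,u_n^{q-1}\cdot4\theta u_n=(A\lambda u_n)^q .
\]

\medskip\noindent\emph{Case 2: $n_1<n\le L$} (recall that $n_1=0$ if $K=0$).
The chain $(n,n_1,\dots,n_K)$ has value $E(n_1,n)-\theta u_n+\rho\Phi$, which is at most $\Phi$. Since $\Phi\ge0$, we get $E(n_1,n)\le\theta u_n$. Therefore
\[
|F_n-G(u_n)|^q=|F_n-F_{n_1}|^q\le\theta u_n^q\le(A\lambda u_n)^q .
\]
This completes the proof of Theorem \ref{poly}. \qed

\section{Proof of Theorem \ref{end}}

\noindent\textbf{Proof of (i).}
By homogeneity we may take $\alpha=1$, so that $|R_nf|\le1$. By monotone convergence we may restrict $n$ to $\{1,\dots,L\}$. If $m^{1/q}<t$, then $W_m(\cR f)\le2t$ by \eqref{triv}, and there is nothing to prove. Otherwise choose the integer $M\ge0$ with
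\begin{equation}\label{M}
2^M\le m^{1/q}/t<2^{M+1}.
\end{equation}

We use the standard telescoping argument of free-knot approximation. For $0\le j\le M$, let $K_j$ and $G_j$ be given by Theorem \ref{poly} with $\lambda=2^{-j}$. Define the sequence $b^j$ by $b^j_n=G_j(u_n)/u_n$, and put $b^{-1}=0$, $G_{-1}=0$, $K_{-1}=0$. Then
\begin{equation}\label{err}
|R_nf-b^j_n|\le A2^{-j},\qquad -1\le j\le M .
\end{equation}

For $0\le j\le M$ the difference $d=b^j-b^{j-1}$ satisfies $|d_n|\le3A2^{-j}$. The corners of $G_j$ and $G_{j-1}$ divide $\{1,\dots,L\}$ into at most $K_j+K_{j-1}+1$ intervals, consecutive ones sharing an endpoint. On each of them $d_n=y+z/u_n$ for some fixed $y,z\in B$. Since $u_n$ is nondecreasing, $d_n$ moves monotonically along a line segment there. Its total variation on the interval is thus at most $6A2^{-j}$. It follows that
\[
V_1(b^M)\le6A\sum_{j=0}^M2^{-j}(K_j+K_{j-1}+1)\le12A+9A\sum_{j=0}^M2^{-j}K_j .
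\]

Put
\[
Z_j=\frac{2^{-jq}K_j}{4},\qquad Z=\frac{\sum_{j=0}^M2^{j(q-1)}Z_j}{\sum_{j=0}^M2^{j(q-1)}} .
\]
Since $q\ge2$, the last denominator is at most $2\cdot2^{M(q-1)}$. Hence
\begin{equation}\label{var}
V_1(b^M)\le12A+72A\,2^{M(q-1)}Z .
\end{equation}
As $Z$ is a convex combination of the $Z_j$, \eqref{pack} and the convexity of the exponential give
\begin{equation}\label{Z}
\int(e^Z-1)\,d\nu\le\int|h|^q\,d\nu .
\end{equation}

By \eqref{triv}, \eqref{err}, \eqref{var} and \eqref{M},
\[
W_m(\cR f)\le2Am^{1/q}2^{-M}+m^{1/q-1}V_1(b^M)\le16At+72A\,t^{1-q}Z .
\]
So $W_m(\cR f)>88At$ forces $Z>t^q$. Now \eqref{bdd} follows from \eqref{Z} and Chebyshev's inequality, because $e^{t^q}-1\ge e^{t^q}/2$ for $t\ge1$.

\medskip\noindent\textbf{Proof of (ii).}
We enlarge the denominator so that $f$ becomes bounded relative to it. Put
\[
\varphi=|f|/\alpha,\qquad v_n=\sum_{k<n}P^k\varphi,\qquad g_k'=g_k+P^k\varphi,\qquad d\nu'=g_0'\,d\mu .
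\]
The sequence $\{g_k'\}$ is admissible, and $\nu\le\nu'$. Consider
\[
R'_n=\frac{F_n}{u_n+v_n},\qquad Q_n=\frac{v_n}{u_n+v_n}.
\]
These are the ratios \eqref{def} with denominators $\{g'_k\}$, for the pairs $(T,f)$ and $(P,\varphi)$ respectively. Part (i) applies to both, since the real line embeds isometrically in $B$ and so satisfies \eqref{uc}.

We have $f=h'g_0'$ with $|h'|\le\alpha$, and
\[
\alpha^{-q}\int|h'|^q\,d\nu'\le\alpha^{-1}\int|h'|\,d\nu'=\|\varphi\|_{L^1(\mu)} .
\]
The same computation applies to $\varphi$, with $1$ in place of $\alpha$. Part (i) with $t=1$ therefore gives
\[
\nu\{W_m(R')>88A\alpha\}\le\|\varphi\|_{L^1(\mu)},\qquad \nu\{W_m(Q)>88A\}\le\|\varphi\|_{L^1(\mu)} .
\]
Remove these two sets and the set in Lemma \ref{hopf}. Their total $\nu$-measure is at most $3\|\varphi\|_{L^1(\mu)}$.

At the remaining points $Q_n\le1/2$ and $|R'_n|\le\alpha Q_n\le\alpha/2$ for all $n$. Since $R_nf=R_n'/(1-Q_n)$, we obtain
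\[
|R_nf-R_kf|\le2|R'_n-R'_k|+2\alpha|Q_n-Q_k| .
\]
Hence $W_m(\cR f)\le2W_m(R')+2\alpha W_m(Q)\le352A\alpha$ there, which proves \eqref{weak}. \qed

\section{Proof of Theorem \ref{main}}

The right sides of \eqref{bdd} and \eqref{weak} do not depend on $m$. By Lemma \ref{mod}(i), both estimates remain true with $\lambda N_\lambda(\cR f)^{1/q}$ in place of $W_m(\cR f)$. This proves (ii) and (iii).

\medskip\noindent\textbf{The strong type estimate.}
Let $f=hg_0$, $\beta>0$ and $t\ge1$. Write
\[
f=f^\sharp+\sum_{j\ge0}f_j,\qquad f^\sharp=f\mathbf 1_{\{|h|>\beta\}},\qquad f_j=f\mathbf 1_{\{2^{-j-1}\beta<|h|\le2^{-j}\beta\}} .
\]
The series converges absolutely in $L^1(\mu;B)$. Hence $R_nf=R_nf^\sharp+\sum_jR_nf_j$ holds $\nu$-almost everywhere, and
\[
W_m(\cR f)\le W_m(\cR f^\sharp)+\sum_{j\ge0}W_m(\cR f_j).
\]
Apply \eqref{weak} to $f^\sharp$ with $\alpha=\beta$. Apply \eqref{bdd} to $f_j$ with $\alpha=2^{-j}\beta$ and with $2^{j/q}t$ in place of $t$. Since $\sum_j2^{-j(1-1/q)}\le\sum_j2^{-j/2}<4$, we find that $Y=W_m(\cR f)$ satisfies
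\begin{equation}\label{dist}
\nu\{Y>704A\beta t\}\le\frac3\beta\int_{\{|h|>\beta\}}|h|\,d\nu+2\sum_{j\ge0}e^{-2^jt^q}\,\nu\{|h|>2^{-j-1}\beta\}.
\end{equation}
Again the right side is independent of $m$. By Lemma \ref{mod}(i), \eqref{dist} also holds for $Y=\lambda N_\lambda(\cR f)^{1/q}$.

Take $t=p^{1/q}$, multiply \eqref{dist} by $p\beta^{p-1}$ and integrate over $\beta>0$. This gives
\[
\frac{\|Y\|_{L^p(\nu)}^p}{(704Ap^{1/q})^p}\le\Big(3p'+2\sum_{j\ge0}\big(2^{j+1}e^{-2^j}\big)^p\Big)\|h\|_{L^p(\nu;B)}^p .
\]
Each number $2^{j+1}e^{-2^j}$ is less than $1$, and their sum is less than $2$. So the bracket is at most $7p'$. Since $p'p^{1/q}\le2(p'+p^{1/q})$, we conclude that
\begin{equation}\label{Lp}
\|Y\|_{L^p(\nu)}\le C(p'+p^{1/q})\|h\|_{L^p(\nu;B)}
\end{equation}
for both choices of $Y$. This proves (i).

\medskip\noindent\textbf{The variational estimates.}
Let $r>q$ and $\delta=1/q-1/r$. The $L^p$ bound for $V_r(\cR f)$ follows from Lemma \ref{mod}(ii), \eqref{Lp} and Minkowski's inequality.

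For the weak type, put $\eta=1-2^{-\delta/2}$. By Lemma \ref{mod}(ii), if $V_r(\cR f)>\alpha$, then $W_{2^k}(\cR f)>\eta2^{k\delta/2}\alpha$ for some $k\ge0$. Summing \eqref{weak} over $k$ gives
\[
\nu\{V_r(\cR f)>\alpha\}\le C\eta^{-2}\alpha^{-1}\|f\|_{L^1(\mu;B)} .
\]
The proof of Theorem \ref{main} is complete. \qed

\begin{remark}\label{sharp}
Finite martingales are limits of the ratios \eqref{CO}, by a construction that goes back to Neveu \cite{Ne}. Let $\mathbb E_1=I,\mathbb E_2,\dots,\mathbb E_k$ be the conditional expectations for decreasing $\sigma$-algebras on a finite probability space, and put $\mathbb E_{k+1}=0$. For $0<\varepsilon<1$ let $s_i=1-\varepsilon^i$ for $0\le i<k$, and let $s_k=1$. Then
\[
T=\sum_{i=1}^k(s_i-s_{i-1})\mathbb E_i=\sum_{i=1}^ks_i(\mathbb E_i-\mathbb E_{i+1})
\]
is a positive contraction with $T1=1$. Take $g=1$ and $n_j=\lceil\varepsilon^{1/2-j}\rceil$ for $1\le j\le k$. As $\varepsilon\to0$, the number $n_j^{-1}\sum_{l<n_j}s_i^{\,l}$ tends to $0$ if $i<j$ and to $1$ if $i\ge j$. Hence $R_{n_j}f\to\mathbb E_jf$.

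Consequently the $V_2$ estimate fails for scalar functions, as it does for martingales (see \cite{JW}). Likewise, an $L^r$ bound for $V_r$ valid for all positive $T$ forces $B$ to have martingale cotype $r$. So a hypothesis such as \eqref{uc} is needed, up to renorming.

Finally, run a simple random walk from $0$ for $2\ell$ steps, stopping it when it reaches $\pm2$. This martingale is bounded by $2$. With probability $2^{-\ell}$ it vanishes at all even times, and then it makes $2\ell$ jumps of size $1$. For $\ell=\lfloor p\rfloor$ we get $\|N_{1/2}^{1/2}\|_{L^p}\ge\sqrt{2\ell}\,2^{-\ell/p}\ge\sqrt p/2$. Thus the growth $\sqrt p$ in Theorem \ref{main}(i) is optimal when $q=2$.
\end{remark}

\section{Proof of Corollary \ref{cor}}

Section 5 used only \eqref{bdd}, \eqref{weak} and the additivity of the ratios over absolutely convergent series in $L^1(\mu;B)$. Both families in the corollary have this additivity. It therefore suffices to verify \eqref{bdd} and \eqref{weak} for them.

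\medskip

(i) Take $T=P\otimes I_B$ and $g_k=P^kg$ in \eqref{def}, and fix a point of $\{g>0\}$ at which all the series converge absolutely for all $s<1$. Summation by parts shows that the Abel ratio at $s$ equals
\[
\sum_{n\ge1}\pi_s(n)R_nf,\qquad \pi_s(n)=\frac{s^nu_n}{\sum_{k\ge1}s^ku_k}.
\]
If $s<s'$, then $\pi_{s'}(n)/\pi_s(n)$ increases with $n$, so $\pi_{s'}$ stochastically dominates $\pi_s$. Hence the quantile function $n_s:(0,1)\to\{1,2,\dots\}$ of $\pi_s$ is nondecreasing in $s$. The Abel ratio is $\int_0^1R_{n_s(\omega)}f\,d\omega$. By the triangle inequality, the value of $W_m$ on the Abel ratios is at most $W_m(\cR f)$, and Theorem \ref{end} applies.

\medskip

(ii) Let $A_t=t^{-1}\int_0^tP_s\,ds$, a positive contraction of $L^1(\mu)$. The ratios in question are $A_tf/A_tg$. The function $tA_tg$ is nondecreasing in $t$, and $A_tg\to g$ in $L^1(\mu)$ as $t\to0$. So the denominators are positive $\nu$-almost everywhere. We take versions that are continuous in $t$. By monotone convergence it suffices to let $t$ range over a finite set $D$ of positive dyadic rationals.

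Let $\delta=2^{-l}$ be so small that $D\subset\delta\mathbb N$. Then
\[
\frac{A_{n\delta}f}{A_{n\delta}g}=\frac{\sum_{k<n}P_\delta^k(A_\delta f)}{\sum_{k<n}P_\delta^k(A_\delta g)},
\]
so Theorem \ref{end} applies with the operator $P_\delta$, the function $A_\delta f$ and the measure $(A_\delta g)\,d\mu$. We have $\|A_\delta f\|_{L^1(\mu;B)}\le\|f\|_{L^1(\mu;B)}$. If $f=hg$ with $|h|\le\alpha$, then $|A_\delta f|\le\alpha A_\delta g$, and Lemma \ref{dom} for the operator $A_\delta$ gives
\[
\int e(A_\delta f,A_\delta g)\,d\mu\le\int e(f,g)\,d\mu=\int|h|^q\,d\nu .
\]
Thus \eqref{bdd} and \eqref{weak} hold for the family $\{A_tf/A_tg\}_{t\in D}$ on $\{g>0\}$, with their left sides measured by $(A_\delta g)\,d\mu$. The sets being measured do not depend on $\delta$, and $A_\delta g\to g$ in $L^1(\mu)$. Letting $\delta\to0$ finishes the proof. \qed

\end{document}
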